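\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Primes}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bka}{\boldsymbol\kappa}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Err}{Error}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
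\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[L\'evy--Khintchine theorems for prime denominators]{L\'evy--Khintchine Theorems and Cheung's Conjecture for Prime Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a prime $q$ a record for $\theta$ if $q\theta$ is closer to an integer than $q'\theta$ is, for every smaller prime $q'$. We prove that for almost every real $\theta$ the $n$-th record satisfies $q_n^{1/n}\to e$.

More generally, we prove a L\'evy--Khintchine theorem for simultaneous approximation with prime denominators, in every dimension, for all norms, and for the multi-parameter best approximations of Cheung's conjecture. If the coordinates are split into $k$ blocks, then $(\log q_n)^k/n\to k!$ almost surely. The corresponding Doeblin--Lenstra law is the exponential distribution. These limits depend neither on the norms nor on the sizes of the blocks.

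No flow on the space of lattices detects primality. In place of an ergodic theorem we prove an asymptotic formula for simultaneous prime values of determinants. We deduce from it that the prime points of almost every diagonal orbit equidistribute towards a Poisson process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\langle\xi\rangle$ denote the distance from $\xi\in\R$ to $\Z$. The denominators $Q_n$ of the convergents of an irrational $\theta$ are the places where the sequence $\langle\theta\rangle,\langle2\theta\rangle,\langle3\theta\rangle,\dots$ reaches a new minimum. Khintchine \cite{Kh} and L\'evy \cite{Levy} showed that for almost every $\theta$,
\[
\frac{\log Q_n}{n}\longrightarrow\frac{\pi^2}{12\log2}=1.186\ldots.
\]
The numbers $Q_n\langle Q_n\theta\rangle$ also have an almost sure limiting distribution, the Doeblin--Lenstra law \cite{BJW}.

The most studied arithmetic restriction in Diophantine approximation is that the denominator be prime. Khintchine's zero--one law for primes goes back to Duffin and Schaeffer \cite{DS}, and the solutions of a given inequality can be counted asymptotically \cite{Ha}. These results do not describe the best approximations. To be a best approximation is to have no competitor in a region where about one is expected, and the frequency of this event involves correlations of every order.

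\begin{question}\label{q1}
Let $q_1<q_2<\cdots$ be the primes at which the sequence $\langle2\theta\rangle,\langle3\theta\rangle,\langle5\theta\rangle,\langle7\theta\rangle,\dots$ reaches a new minimum. Does $q_n^{1/n}$ converge for almost every $\theta$, and to what? Is there a Doeblin--Lenstra law?
\end{question}

We show that the limit is $e$, and that $2q_n\langle q_n\theta\rangle/\log q_n$ has the standard exponential distribution; see Corollaries \ref{cor:DL} and \ref{cor:special}.

For unrestricted denominators there is now a theory in all dimensions. Cheung and Chevallier \cite{CC} proved the L\'evy--Khintchine theorem for Euclidean norms, and Shapira and Weiss \cite{SW} studied the joint distribution of the best approximations. Cheung conjectured a different growth rate when the coordinates are compared one at a time. Aggarwal and Ghosh proved this conjecture within a framework covering all these notions. For vectors their result is the following.

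\begin{thm}[{\cite[Section 3]{AG}}]\label{thm:AG}
Split $\R^m$ into $k$ blocks of coordinates and fix a norm on each block. There is $c\in(0,\infty)$ such that, for almost every $\theta\in\R^m$, the denominators $Q_n$ of the associated best approximations satisfy $(\log Q_n)^k/n\to c$.
\end{thm}

Cheung's conjecture is the case $k=m$. The constant is expressed through the measure of a subset of a cross-section in the space of lattices. For $k=1$ an error term and a central limit theorem are proved in \cite{AG2}. The results of \cite{AG} also count the best approximations that satisfy congruence conditions. This does not reach the primes, whose closure in $\widehat\Z$ is a null set.

\begin{question}\label{q2}
Does Theorem \ref{thm:AG} hold when only prime denominators are allowed? If so, what is the constant?
\end{question}

We prove that it does, with the constant $k!$; see Corollary \ref{cor:LK}.

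\begin{rem}
The answers are those for independent random variables. Among $S$ independent uniform points of $[0,1]$ there are about $\log S$ records \cite{Re}. Among $S$ such points of $[0,1]^{k+1}$, about $(\log S)^k/k!$ are coordinatewise minimal \cite{BS}. The points $q\theta$ are far from independent, however. For all integers the same comparison would predict $1$ in place of L\'evy's constant. For primes, Walker \cite{Wa} showed that almost surely the pair correlation of $(q\theta)$ fails to be Poissonian.
\end{rem}

\begin{rem}\label{rem:method}
We describe the method and its sources. The denominators that compete at a given scale are the values of small linear forms at one vector $\mathbf q\in\Z^{m+1}$, which lists the denominators of a reduced basis. For $k=1$ this vector is spread over a cube, as in the theory of linear equations in primes \cite{GT,GTZ}. For $k\ge2$ it is confined to a polynomially thin set. We write it as the cross product of $m$ free vectors of very different lengths, so that the linear forms become determinants.

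We control these determinants by Gowers norms through concatenation. This technique is due to Tao and Ziegler \cite{TZ} and was made quantitative by Peluse and Prendiville \cite{PP}. The form we need is due to Kuca \cite{Ku} and Kravitz, Kuca and Leng \cite{KKL}, and Green and Sawhney \cite{GS} have applied it to primes. The arithmetic input is Leng's bound for the Gowers norms of the primes \cite{Leng}. Prime values of a single determinant were counted by Kotsovolis and Woo \cite{KW}.

The passage from prime tuples to Poisson laws goes back to Gallagher \cite{Ga}. The closest earlier use of Leng's theorem for this purpose is by Kravitz, Woo and Xu \cite{KWX}, for values of random polynomials. Our random sieve, and its treatment by martingales, follow an idea of Banks, Ford and Tao \cite{BFT}.
\end{rem}

\begin{rem}
We treat vectors and Lebesgue measure. We do not obtain the analogues for matrices or fractal measures, nor a central limit theorem.
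\end{rem}

\subsection*{Structure of the Paper}
Section \ref{sec:main} states the main theorem, and Section \ref{sec:cor} draws its consequences. Sections \ref{sec:refine} and \ref{sec:special} give the underlying statement about point processes and finer results for $k=1$. Section \ref{sec:notation} collects notation and quoted results, and Section \ref{sec:elem} contains elementary estimates.

Section \ref{sec:det} counts prime values of determinants. Section \ref{sec:corr} uses this count to replace the primes by a randomly sieved lattice, which is studied in Section \ref{sec:model}. Section \ref{sec:generic} passes to almost sure statements, and Section \ref{sec:final} completes the proofs.

\section{Main Result}\label{sec:main}

\subsection{Definitions}
Fix $m=m_1+\dots+m_k$ and put $d=m+1$. Write $x=(x_1,\dots,x_k)\in\R^m$ with $x_i\in\R^{m_i}$, and fix a norm $\|\cdot\|$ on each $\R^{m_i}$. Let $\Primes$ be the set of primes.

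\begin{defn}\label{def:best}
A pair $(p,q)\in\Z^m\times\Primes$ is a \emph{best prime approximation} of $\theta\in\R^m$ if no other pair $(p',q')\in\Z^m\times\Primes$ satisfies
\[
q'\le q\qquad\text{and}\qquad\|(p'+q'\theta)_i\|\le\|(p+q\theta)_i\|\quad(1\le i\le k).
\]
\end{defn}

In a best prime approximation each block of $p$ minimises $\|(p+q\theta)_i\|$, and does so uniquely. Hence $q$ determines $p$. We list these approximations as $(p_n,q_n)$ with $q_1<q_2<\cdots$. Multiplying a norm by a constant does not affect the definition, so \emph{we assume throughout that each unit ball has volume one}.

\subsection{Natural Objects and Measures}
For $x=p+q\theta$ with all $x_i\neq0$, put
\[
\Err(\theta,p,q)=\frac q{\log q}\prod_{i=1}^k\|x_i\|^{m_i},\qquad
\Proj(\theta,p,q)=\Big(\frac{x_1}{\|x_1\|},\dots,\frac{x_k}{\|x_k\|}\Big).
\]
Apart from the factor $1/\log q$, these are the error term and the projection of \cite{AG}. For almost every $\theta$ they are defined for all $(p,q)$. The projection lies in the product $\Sph$ of the unit spheres. Let $\mu_\Sph$ be the probability measure on $\Sph$ obtained by projecting Lebesgue measure radially from the product of the unit balls.

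\subsection*{Main Theorem}

\begin{thm}\label{thm:main}
For Lebesgue almost every $\theta\in\R^m$ and every bounded continuous function $f$ on $\Sph\times(0,\infty)$,
\[
\lim_{T\to\infty}\frac1{T^k}\sum_{q_n\le e^T}f\big(\Proj(\theta,p_n,q_n),\Err(\theta,p_n,q_n)\big)
=\frac1{k!}\int_\Sph\int_0^\infty f(\omega,u)\,e^{-u}\,du\,d\mu_\Sph(\omega).
\]
\end{thm}

\section{Corollaries: General Case}\label{sec:cor}

\subsection{The L\'evy--Khintchine Theorem for Primes}
Take $f=1$ and $T=\log q_n$.

\begin{cor}\label{cor:LK}
For almost every $\theta\in\R^m$ we have $(\log q_n)^k/n\to k!$. In particular, in the setting of Cheung's conjecture, $(\log q_n)^m/n\to m!$.
\end{cor}

\subsection{The Doeblin--Lenstra Law for Primes}
Divide the formula of Theorem \ref{thm:main} by its case $f=1$.

\begin{cor}\label{cor:DL}
For almost every $\theta$, the pairs $(\Proj(\theta,p_n,q_n),\Err(\theta,p_n,q_n))$ equidistribute with respect to $\mu_\Sph\otimes e^{-u}du$. In particular, if $k=m$, then for every $u>0$,
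\[
\lim_{J\to\infty}\frac1J\,\#\Big\{n\le J:\ q_n\langle q_n\theta_1\rangle\cdots\langle q_n\theta_m\rangle>u\log q_n\Big\}=e^{-2^mu}.
\]
\end{cor}

\section{Further Refinement}\label{sec:refine}

For $t\in\R^k$ put $|t|=t_1+\dots+t_k$. When $|t|\ge1$, define the locally finite subset
\[
X_t(\theta)=\Big\{\Big(e^{t_1/m_1}(p+q\theta)_1,\dots,e^{t_k/m_k}(p+q\theta)_k,\ \frac{q}{|t|e^{|t|}}\Big):p\in\Z^m,\ q\in\Primes\Big\}
\]
of $\R^m\times[0,\infty)$. We regard such sets as counting measures, with the vague topology. Let $\Pi$ be the Poisson process of unit intensity on $\R^m\times[0,\infty)$. The next theorem plays the part that Birkhoff genericity plays in \cite{AG}.

\begin{thm}\label{thm:poisson}
For almost every $\theta$ and every bounded continuous function $F$ on the space of configurations,
\[
\lim_{T\to\infty}\frac{k!}{T^k}\sum_{t\in\N^k,\ |t|\le T}F(X_t(\theta))=\E F(\Pi).
\]
\end{thm}

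For $k=1$ we can describe consecutive approximations. Let $\xi_0,E_0,E_1,\dots$ be standard exponential variables and $U_0,U_1,\dots$ uniform variables on $[0,1]$, all independent. Put
\[
\eta_j=\xi_j+E_j,\qquad \xi_{j+1}=U_j\eta_j .
\]

\begin{thm}\label{thm:chain}
Let $k=1$. For almost every $\theta$ and every $s\ge1$, the sequence
\[
\bigg(\Err(\theta,p_n,q_n),\ \Big(\frac{q_{n+j}}{q_{n+j+1}},\ \frac{\|p_{n+j+1}+q_{n+j+1}\theta\|^m}{\|p_{n+j}+q_{n+j}\theta\|^m}\Big)_{0\le j<s}\bigg),\qquad n\ge1,
\]
equidistributes with respect to the law of $\big(\xi_0,(\xi_j/\eta_j,U_j)_{0\le j<s}\big)$.
\end{thm}

\section{Corollaries: Special Case}\label{sec:special}

\begin{cor}\label{cor:special}
Let $k=1$, with any norm on $\R^m$. For almost every $\theta$:
\begin{enumerate}
\item $q_n^{1/n}\to e$ and $\|p_n+q_n\theta\|^{1/n}\to e^{-1/m}$;
\item for every $s$, the $s$-tuples of consecutive terms of $(q_n/q_{n+1})_n$ are uniformly distributed in $[0,1]^s$;
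\item the numbers $q_{n+1}\|p_n+q_n\theta\|^m/\log q_n$ have the limiting distribution $ue^{-u}du$.
\end{enumerate}
\end{cor}

\begin{proof}
The first limit is Corollary \ref{cor:LK}. The second follows along the $n$ with $\Err(\theta,p_n,q_n)\in[1,2]$. These $n$ have a positive density and $\|p_n+q_n\theta\|$ decreases, so it holds along all $n$.

If $\xi_j$ is standard exponential, then $\eta_j$ has density $ue^{-u}$, the ratio $\xi_j/\eta_j$ is uniform and independent of $\eta_j$, and $\xi_{j+1}$ is again standard exponential. So the ratios $\xi_j/\eta_j$ are independent and uniform. Now (2) and (3) follow from Theorem \ref{thm:chain}.
\end{proof}

\section{Notations}\label{sec:notation}

\subsection{Scales and Lattices}
Everything is $\Z^m$-periodic in $\theta$, so we take $\theta$ uniformly distributed in $[0,1)^m$. For a parameter $t$ we always write
\[
\tau=|t|,\qquad N=e^\tau,\qquad M=\tau^{1/(2d)},
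\]
and $\tau$ is assumed large unless we say otherwise. We call $t$ \emph{regular} if $t_i\ge\sqrt\tau$ for all $i$. Put
\[
a_t=\operatorname{diag}(e^{t_1/m_1}I_{m_1},\dots,e^{t_k/m_k}I_{m_k},e^{-|t|}),\qquad
u_\theta=\begin{pmatrix}I_m&\theta\\0&1\end{pmatrix}.
\]
Let $\lambda_1,\dots,\lambda_m$ be the first $m$ diagonal entries of $a_t$. Their product is $N$, and for regular $t$ each is at least $\exp(\sqrt\tau/m)$. Set
\[
\Lambda_t=a_tu_\theta\Z^d,\qquad \cP_t=\{v\in\Lambda_t:Nv_d\in\Primes\}.
\]
Thus $X_t$ is obtained from $\cP_t$ by dividing the last coordinate by $\tau$. For a configuration $X$ we write $X(W)=\#(X\cap W)$. Let $\cX=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices, with its invariant probability measure $m_\cX$.

Implied constants may depend on the norms and on all parameters that are called fixed. We write $F\lesssim G$ for $F\le\tau^{O(1)}G$. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm.

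\subsection{Quoted Results}
For $f$ supported in $[1,Y]$ let $\Delta_hf(x)=f(x)f(x+h)$, and let $\Delta_{h_1,\dots,h_s}$ be the composition of these operators. The Gowers norm of a real $f$ satisfies
\[
\|f\|_{U^s[Y]}^{2^s}\asymp Y^{-s-1}\sum_{x\in\Z,\,h\in\Z^s}\Delta_hf(x).
\]
The letter $\ell$ always denotes a prime. Put
\[
\vartheta(n)=\one_\Primes(n)\log n,\qquad \vartheta_z(n)=\prod_{\ell<z}\frac{\ell}{\ell-1}\one_{\ell\nmid n}.
\]

\begin{thm}[Leng]\label{thm:leng}
Fix $s$ and $B$, and let $z=\exp((\log Y)^{1/10})$. Then $\|\vartheta-\vartheta_z\|_{U^s[Y]}\ll(\log Y)^{-B}$.
\end{thm}

This is \cite[Theorem 6]{Leng}, which rests on \cite{LSS} and is restated in \cite[Proposition 4.6]{MTW}. The correction for a Siegel zero that appears there is removed by \cite[Theorem 2.5]{TT} and Siegel's theorem, as in \cite[Section 3]{KWX}. Higher prime powers contribute $O(Y^{-c})$. Our other tools are classical.

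\smallskip
\emph{Geometry of numbers} \cite{Ca}. Let $\sigma_1\le\dots\le\sigma_n$ be the successive minima of a lattice $\Lambda$ of rank $n$ for a symmetric convex body $K$. Then $\prod\sigma_i\asymp\covol(\Lambda)/\vol(K)$ and $\#(\Lambda\cap K)\ll\prod\max(1,\sigma_i^{-1})$. The lattice has a basis in $O(\sigma_n)K$, and $1/\sigma_n$ is comparable to the first minimum of the dual lattice for the polar body. By Siegel's formula \cite{Si}, the lattices with a nonzero point in a set $S$ have $m_\cX$-measure at most $\vol(S)$. The same holds for their duals.

\smallskip
\emph{The fundamental lemma of the sieve} \cite[Chapter 6]{FI}. Let $E_\ell$, $\ell<z$, be events. Suppose that $\Prob(\bigcap_{\ell\mid n}E_\ell)=\prod_{\ell\mid n}g(\ell)+O(\delta)$ for all squarefree $n\le z^s$ composed of such primes, where $g(\ell)\le\min(C/\ell,1-1/C)$. Then no $E_\ell$ occurs with probability
\[
(1+O_C(e^{-s}))\prod_{\ell<z}(1-g(\ell))+O(\delta z^s).
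\]

\emph{Burkholder's inequality} \cite{Bu}. For martingale differences $d_j$ and $r\ge2$,
\[
\Big\|\sum d_j\Big\|_r\ll_r\Big\|\Big(\sum d_j^2\Big)^{1/2}\Big\|_r\le\Big(\sum\|d_j\|_r^2\Big)^{1/2}.
\]

\section{First and Second Moments}\label{sec:elem}

\subsection{Cells}
Define three subsets of $\R^m$ by imposing the following conditions for all $i$:
\[
D:\ \|x_i\|\le1,\qquad D^-:\ \|x_i\|^{m_i}\le e^{-1},\qquad \cR:\ e^{-1}<\|x_i\|^{m_i}\le1 .
\]
A point $(x,y)$ of a configuration $X$ is \emph{minimal} if no other point $(x',y')$ of $X$ has $y'\le y$ and $\|x_i'\|\le\|x_i\|$ for all $i$.

For $t\in\Z^k$ let $Z_t$ be the number of best prime approximations with
\[
e^{-t_i-1}<\|(p+q\theta)_i\|^{m_i}\le e^{-t_i}\qquad(1\le i\le k).
\]
These norms are bounded by covering radii. So $Z_t=0$ outside $\cT=\{t\in\Z^k:t_i\ge-c_0\ \text{for all }i\}$, for some constant $c_0$. For $|t|\ge1$, the number $Z_t$ counts the minimal points of $X_t$ with $x\in\cR$. The number of those with $V<y\le2V$ is at most
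\begin{equation}\label{eq:Y}
Y_V(X_t)=X_t\big(D\times(V,2V]\big)\,\one\big[X_t(D^-\times(V/2,V])=0\big].
\end{equation}

\begin{lem}\label{lem:second}
Almost surely every $Z_t$ is finite. For $t\in\cT$ with $\tau$ large and $1\le V\le N$,
\[
\E X_t(D\times(0,V])^2\ll V^2,\qquad \Prob\big(X_t(D^-\times(V/2,V])=0\big)\ll V^{-1},\qquad \E Y_V(X_t)\ll1 .
\]
Also $\E X_t(S\times(0,y])\le\tau y\vol(S)$ for every Borel set $S\subset\R^m$ and $y>0$.
\end{lem}

\begin{proof}
For the last claim, each of the at most $\tau yN$ denominators contributes $\vol(S)/N$.

Fix a cube $[-c,c]^m$. The number of points above it with denominator $q$ is $\phi(q\theta)=\prod_j\phi_j(q\theta_j)$. Here $\phi_j$ is the periodisation of the indicator of an interval of length $\delta_j=2c/\lambda_j\ll1$, and $\theta_j$ denotes a scalar coordinate. For primes $q<q'$,
\[
\int_0^1\phi_j(q\xi)\phi_j(q'\xi)\,d\xi=\int_0^1\phi_j(u)\frac1{q'}\sum_{a\bmod q'}\phi_j\Big(\frac{q(u+a)}{q'}\Big)du=\delta_j\Big(\delta_j+O\Big(\frac1{q'}\Big)\Big).
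\]
So $\phi(q\theta)$ and $\phi(q'\theta)$ have covariance $O(1/(Nq'))$, and each has mean $\asymp1/N$ and variance $O(1/N)$. The sum over any set of primes up to $Q$ therefore has variance $O(\pi(Q)/N)$. The sum over the primes in $(Q/2,Q]$ has mean $\asymp\pi(Q)/N$.

Apply this to a cube inside $D^-$ and a cube containing $D$. If $t$ is fixed and $Q\to\infty$, Chebyshev's inequality gives almost surely a point above $D^-$, so $Z_t<\infty$. This argument does not need $\tau$ to be large. For $Q\asymp V\tau N$ we have $\pi(Q)/N\asymp V$, which gives the first two bounds. By Cauchy--Schwarz, $\E Y_V\ll V\cdot V^{-1}+(V\cdot V^{-1})^{1/2}$.
\end{proof}

\subsection{Spread Lattices}
A \emph{box} is a set $K=\prod_{j\le d}[-r_j,r_j]$, and the $r_j$ are its \emph{radii}. A unimodular lattice $\Lambda$ is \emph{$K$-spread} if its dual has no nonzero point in $\prod_j[-M/r_j,M/r_j]$. Such a lattice has a basis in $O(1/M)K$. Tiling by fundamental parallelepipeds then gives, for convex $W\subset K$, $v\in\Lambda$ and $1\le n\le M$,
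\begin{equation}\label{eq:count}
\#\big(W\cap(v+n\Lambda)\big)=n^{-d}\Big(\vol W+O\Big(\frac nM\vol K\Big)\Big).
\end{equation}
Fix $c_1\ge1$ with $D\subset[-c_1,c_1]^m$, and put $K_V=[-c_1,c_1]^m\times[-2\tau V,2\tau V]$.

\begin{lem}\label{lem:cusp}
Fix $A$ and let $t$ be regular.
\begin{enumerate}
\item If the radii of $K$ lie in $[\tau^{-A},\tau^A]$, then $\Lambda_t$ fails to be $K$-spread with probability $O(\tau^{1/2}/\vol K)$. The same bound holds for an $m_\cX$-random lattice.
\item For $V\ge1$ we have $\E\big[X_t(D\times(V,2V])\,\one[\Lambda_t\text{ is not $K_V$-spread}]\big]\ll\tau^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of $\Lambda_t$ consists of the vectors $(h_1/\lambda_1,\dots,h_m/\lambda_m,N(h_0-h\cdot\theta))$ with $(h,h_0)\in\Z^m\times\Z$. A vector that violates spreadness has $h\ne0$ and $|h_j|\le M\lambda_j/r_j$. There are $O(M^mN/r_1\cdots r_m)$ such $h$, and each causes a violation with probability at most $2M/(Nr_d)$. Together with Siegel's formula this proves (1).

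In (2) there are $O(M^mN)$ possible $h$, and the denominators lie in $(Q,2Q]$ with $Q=V\tau N>|h_j|$. So $h\not\equiv0\pmod q$. Pairing the dual vector with the point of $K_V$ given by $(p,q)$ shows that $|h\cdot p+h_0q|\le dM$. This leaves $O(Mq^{m-1})$ classes $p\bmod q$, and each class contributes $N^{-1}q^{-m}$ to the expectation. The total is $\ll M^d\sum_{Q<q\le2Q}1/q\ll M^d/\tau=\tau^{-1/2}$, the sum being over primes.
\end{proof}

\section{Prime Values of Determinants}\label{sec:det}

Let $\Lambda$ be a lattice of rank $d$ and let $w\ge2$. For each prime $\ell$ choose, independently and uniformly, a nonzero homomorphism $\chi_\ell:\Lambda\to\Z/\ell\Z$. The \emph{random sieve} on $\Lambda$ is
\[
\nu=\prod_{\ell\le w}\nu_\ell,\qquad \nu_\ell(v)=\frac\ell{\ell-1}\one[\chi_\ell(v)\ne0].
\]
By Mertens' theorem, $\nu\ll\log w$.

In this section $A$ is fixed and $t$ is regular. Let $b_1,\dots,b_m\in\Z^d$ be independent, with $b_j$ uniform on the integer points of an axis-parallel cube that has side at least $\tau^{-A}\lambda_j$ and lies in $[-\tau^A\lambda_j,\tau^A\lambda_j]^d$. Put $b=(b_1,\dots,b_m)$, and define $b^\times\in\Z^d$ by $b^\times\cdot a=\det(b,a)$. We call $b$ \emph{primitive} if $b^\times$ is primitive. Equivalently, $b$ extends to a basis of $\Z^d$.

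\begin{thm}\label{thm:det}
Fix $r\ge0$ and $B$, and let $w=\tau^C$ with $C$ fixed and sufficiently large. Let $a_1,\dots,a_r\in\Z^d$ be distinct vectors of norm at most $\tau^A$ such that $\det(b,a_i)\ge\tau^{-A}N$ for every value of $b$. Then
\[
\E\Big[\one[b\text{ primitive}]\prod_{i\le r}\vartheta(\det(b,a_i))\Big]=\frac{1}{\zeta(2)\cdots\zeta(d)}\,\E\prod_{i\le r}\nu(a_i)+O(\tau^{-B}).
\]
\end{thm}

After permuting the $b_j$, and changing the sign of the $a_i$ if necessary, we may assume in this section that $\lambda_1\le\dots\le\lambda_m$.

\subsection{Anti-concentration}

\begin{lem}\label{lem:anti}
Let $a_1,\dots,a_n\in\Z^d$ be linearly independent, of norm at most $\tau^A$, where $n\ge0$. For $j\ge0$ with $n+j\le m$ put $\Gamma_j=\Z^d\cap\operatorname{span}(a_1,\dots,a_n,b_1,\dots,b_j)$.
\begin{enumerate}
\item Suppose that $j<m$ and $\Gamma_j$ has rank $n+j$. Given $b_1,\dots,b_j$, the vector $b_{j+1}$ lies in any prescribed coset of $\Gamma_j$ with probability $\lesssim\lambda_{j+1}^{n+j-d}/\covol(\Gamma_j)$.
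\item Fix $B$. Outside an event of probability $O(\tau^{-B})$, the lattice $\Gamma_j$ has rank $n+j$ and covolume $\gtrsim\lambda_1\cdots\lambda_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda=\tau^A\lambda_{j+1}$ and $\Delta=\covol(\Gamma_j)$. The successive minima of $\Gamma_j$ are $O(\lambda)$. So a coset has $O(\lambda^{n+j}/\Delta)$ points of norm $O(\lambda)$, which gives (1).

We prove (2) by induction on $j$, the case $j=0$ being trivial. Suppose that it holds for $j$, and that $s=d-n-j\ge2$. Let $\Gamma'$ be the orthogonal projection of $\Z^d$ to $\Gamma_j^\perp$. It has rank $s$ and covolume $1/\Delta$, and its minima are at most $1$. Hence its nonzero vectors have norm $\gg1/\Delta\ge N^{-2}$, and $O(\Delta(x+x^s))$ of them have norm at most $x$.

If the projection of $b_{j+1}$ is a nonzero multiple of a primitive vector $v\in\Gamma'$, then $\covol(\Gamma_{j+1})=\Delta|v|$. The number of points of $\Gamma'$ of norm $O(\lambda)$ that are zero, or are multiples of some $v$ with $|v|\le\e\lambda$, is
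\[
\ll1+\sum_{0<|v|\le\e\lambda}\frac\lambda{|v|}\ll\lambda\Delta\big(\tau+(\e\lambda)^{s-1}\big).
\]
By (1) their total probability is $\lesssim\lambda^{-1}+\e$, with an exponent independent of $\e\in(0,1)$. Take for $\e$ a large negative power of $\tau$.
\end{proof}

\subsection{Concatenation}
For a probability measure $\mu$ on $\Z$ let $\mu^\circ$ be the law of the difference of two independent samples. The box norm of a finitely supported real function along $\bmu=(\mu_1,\dots,\mu_s)$, $s\ge1$, is given by
\[
\|f\|_{\bmu}^{2^s}=\sum_{x\in\Z}\E_{h_j\sim\mu_j^\circ}\,\Delta_{h_1,\dots,h_s}f(x)\ \ge0 .
\]
A \emph{system} is a random tuple $\bmu$ defined on a finite probability space. In the next lemma all functions are bounded by $1$, and all functions and measures are supported in $[-O(R),O(R)]$. We write $[f;\bmu]=R^{-1}\E\|f\|_{\bmu}^{2^s}$, which is $O(1)$. A prime on a random object denotes an independent copy. The lemma is a version of the results of \cite[Section 6]{KKL} and \cite{Ku}, and we include their argument for completeness.

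\begin{lem}\label{lem:concat}
Let $(\bmu,\bka)$ be a system in which $\bmu$ has $s$ entries and $\bka$ has $n$ entries. There is a system $\brho$ such that $[f;\bmu,\bka]^C\ll[f;\brho]$ for all $f$, and each entry of $\brho$ has the law of some $\kappa_j$ or of some $\mu_j*\mu_j'$. The exponent $C\ge1$, the length of $\brho$ and the type of each entry depend only on $s$ and $n$.
\end{lem}

\begin{proof}
We first show that for a single random measure $\mu$,
\begin{equation}\label{eq:onestep}
[f;\mu,\bka]^{2^{2n+1}}\ll[f;\mu*\mu',\bka,\bka'].
\end{equation}
Write $R[f;\mu,\bka]=\sum_xf(x)G(x)$, where
\[
G(x)=\E\ \E_{h\sim\mu^\circ,\ u_j\sim\kappa_j^\circ}\ f(x+h)\prod_{\omega\in\{0,1\}^n\setminus\{0\}}f(x+\omega\cdot u)f(x+h+\omega\cdot u).
\]
By Cauchy--Schwarz, $[f;\mu,\bka]^2\ll R^{-1}\sum_xG(x)^2$. Expand the square and fix both systems and $h,h'$. What remains is
\[
\sum_x\E_{u,u'}\prod_{\omega\in\{0,1\}^{2n}}g_\omega\big(x+\omega\cdot(u,u')\big),\qquad g_0=f(\cdot+h)f(\cdot+h').
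\]
The other $g_\omega$ are bounded by $1$ and may be cut off to $[-O(R),O(R)]$. If $n\ge1$, the Gowers--Cauchy--Schwarz inequality bounds this by $O(R^{1-2^{-2n}}\|g_0\|_{\bka,\bka'})$. Since $h'-h$ has law $(\mu*\mu')^\circ$, H\"older's inequality gives \eqref{eq:onestep}. If $n=0$, the expanded square is already the right side of \eqref{eq:onestep}.

Now induct on $s$, the case $s=0$ being trivial. Put $\bmu_-=(\mu_1,\dots,\mu_{s-1})$. By \eqref{eq:onestep} we may pass to the system $(\bmu_-,\bmu_-',\widetilde\bka)$, where $\widetilde\bka=(\mu_s*\mu_s',\bka,\bka')$. Condition on the primed copy. Then
\[
[f;\bmu_-,\bmu_-',\widetilde\bka]=\E_{h_j\sim(\mu_j')^\circ}[\Delta_{h_1,\dots,h_{s-1}}f;\bmu_-,\widetilde\bka].
\]
Apply the inductive hypothesis to each term and use Jensen's inequality. We arrive at a system $(\bmu_-',\widetilde\brho)$. Since $\bmu_-$ is independent of the primed copy, every entry of $\widetilde\brho$ has a permitted law once the conditioning is removed. A second application of the inductive hypothesis, to $(\bmu_-',\widetilde\brho)$, finishes the proof.
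\end{proof}

\subsection{Control by a Gowers Norm}
Let $Y$ be an integer with $N\le Y\lesssim N$ that exceeds $|\det(b,a)|$ whenever $|a|\le\tau^A$.

\begin{prop}\label{prop:control}
For each $r$ there is $S$ with the following property. Let $a_1,\dots,a_r\in\Z^d$ be nonzero and pairwise linearly independent, of norm at most $\tau^A$. Let $f_i:\Z\to[-1,1]$, with $f_1$ supported in $[1,Y]$. If $B$ is fixed and $|\E\prod_if_i(\det(b,a_i))|\ge\tau^{-B}$, then $\|f_1\|_{U^S[Y]}\gtrsim1$.
\end{prop}

\begin{proof}
By adding a constant function we may assume $r\ge2$. Write $b=(b_-,b_m)$ and $H=\lfloor\tau^{-A'}\lambda_m\rfloor$, with $A'$ large in terms of $A$ and $B$. Replace $b_m$ by $b_m+\sum_{i\ge2}h_ia_i$, where the $h_i$ are independent and uniform in $\{1,\dots,H\}$. This changes the average by at most $\tau^{-B}/2$.

For $i\ge2$ the $i$-th factor does not depend on $h_i$. The argument of $f_1$ increases by $\sum_ih_iD_i$, where $D_i=\det(b_-,a_i,a_1)$. So $r-1$ applications of Cauchy--Schwarz give
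\begin{equation}\label{eq:local}
\E\,F_{b_-}(\det(b,a_1))\gtrsim1,\qquad
F_{b_-}(x)=\E_{h^{0},h^{1}}\prod_{\omega\in\{0,1\}^{r-1}}f_1\Big(x+\sum_{i\ge2}h_i^{\omega_i}D_i\Big)\in[0,1].
\end{equation}

Put $J=N/\lambda_m$. Apply Lemma \ref{lem:anti} to $a_1$ with $j=m-1$. If $m\ge2$, apply it also to each pair $a_1,a_i$ with $j=m-2$. We obtain a set of values of $b_-$, whose complement has probability at most any prescribed negative power of $\tau$, such that the following hold after conditioning on this set.
\begin{itemize}
\item Given $b_-$, each value of $\det(b,a_1)$ has probability $\lesssim1/N$.
\item We have $0<|D_i|\lesssim J$, and each value of $D_i$ has probability $\lesssim1/J$.
\end{itemize}
For $m\ge2$ we have also discarded the event $D_i=0$, at the negligible cost $\lesssim1/J$. For $m=1$ the second statement is trivial, as $D_i$ is a nonzero constant and $J=1$.

Let $\mu_i$ be uniform on $\{D_i,2D_i,\dots,HD_i\}$. By \eqref{eq:local} and the first statement, $[f_1;\mu_2,\dots,\mu_r]\gtrsim1$ for a suitable $R$ with $N\le R\lesssim N$. Let $n\ge2m$ be a fixed power of $2$. Apply Lemma \ref{lem:concat} $\log_2n$ times, each time with $\bka$ empty. We obtain a system $\brho=(\rho_1,\dots,\rho_s)$ with $[f_1;\brho]\gtrsim1$, in which each entry is distributed as a convolution of $n$ independent copies of some $\mu_i$.

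For such an entry $\rho$, the number $\E\rho^\circ(0)$ is the probability that $\sum_{j\le n}D^{(j)}u_j=0$. Here the $D^{(j)}$ are copies of $D_i$, all variables are independent, $|u_j|\le H$, and each value of $u_j$ has probability at most $1/H$. All $u_j$ vanish with probability at most $H^{-n}\le1/N$, because $\lambda_m\ge N^{1/m}$. In any other solution at least two $u_j$ are nonzero. Fixing the remaining terms and applying Cauchy--Schwarz, we bound the probability of this case by
\[
\lesssim(JH)^{-2}\sum_{1\le x\lesssim N}\mathrm d(x)^2\lesssim1/N,
\]
where $\mathrm d$ is the divisor function.

By Markov's inequality there is therefore a realisation of $\brho$ with $\|f_1\|_{\brho}^{2^s}\gtrsim N$ and $\max\rho_j^\circ=\rho_j^\circ(0)\lesssim1/N$ for all $j$. For this realisation,
\[
N\lesssim N^{-s}\sum_{h\in\Z^s}\Big|\sum_x\Delta_hf_1(x)\Big|\lesssim N^{-s/2}\Big(\sum_{h\in\Z^s}\Big|\sum_x\Delta_hf_1(x)\Big|^2\Big)^{1/2}\lesssim N\|f_1\|_{U^{s+1}[Y]}^{2^s}.\qedhere
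\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
If some $a_i$ is not primitive, both expectations vanish. Otherwise the $a_i$ are pairwise independent, since they are distinct and have positive determinants.

Let $z=\exp((\log Y)^{1/10})$. By Lemma \ref{lem:anti} with $n=0$ and $j=m$, the greatest common divisor of the entries of $b^\times$ is $|b^\times|/\covol(\Gamma_m)\lesssim1$, outside an event of negligible probability. So we may replace primitivity by the condition that $b^\times\not\equiv0\pmod\ell$ for all $\ell<z$. If $r\ge1$, this condition holds automatically wherever $\vartheta$ or $\vartheta_z$ is nonzero at $\det(b,a_1)$.

Both $\vartheta$ and $\vartheta_z$ are $O(\tau)$ on $[1,Y]$. By Proposition \ref{prop:control} and Theorem \ref{thm:leng} we may replace $\vartheta$ by $\vartheta_z$, one factor at a time, at the cost $O(\tau^{-B})$.

Let $E_\ell$ be the event that $b^\times$ or some $b^\times\cdot a_i$ vanishes modulo $\ell$. The vector $b$ is equidistributed modulo any $n\le\exp(\tau^{1/4})$, up to an error $O(\exp(-\sqrt\tau/2m))$ in total variation. If $b$ is uniform modulo $\ell$, then $b^\times$ is nonzero with probability $\prod_{j=2}^d(1-\ell^{-j})$, and in that case it is uniform among nonzero vectors. If some $E_\ell$ is certain, then $\ell=O(1)$ and both sides vanish. Otherwise the fundamental lemma, with $z^s=\exp(\tau^{1/4})$, evaluates our average as
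\[
\prod_{\ell<z}\Big(\prod_{j=2}^d(1-\ell^{-j})\cdot\E\prod_{i\le r}\nu_\ell(a_i)\Big)+O(\tau^{-B}).
\]
For $\ell>w>2\tau^{2A}$ the $a_i$ are pairwise independent modulo $\ell$, so $\E\prod_i\nu_\ell(a_i)=1+O(\ell^{-2})$. Dropping these factors and completing the Euler product costs $O((\log w)^r/w)$.
\end{proof}

\section{The Sieve Correspondence}\label{sec:corr}

Given $\Lambda\in\cX$ and $t$, we define a random subset $\cM$ of $\Lambda$, the \emph{sieved lattice}. First sample $\nu$. Then keep each $v\in\Lambda$ with $v_d\ge1/\tau$, independently, with probability $\nu(v)/\log(Nv_d)$. For $w=\tau^C$ this probability is $O(\log\tau/\tau)$.

A \emph{window} in a box $K$ is a convex subset of $K\cap\{v_d\ge1/\tau\}$. For a family $\cK$ of boxes, let $\one_\cK(\Lambda)$ indicate that $\Lambda$ is $K$-spread for all $K\in\cK$.

\begin{prop}\label{prop:corr}
Fix $r,A,B$, and let $w=\tau^C$ with $C$ fixed and sufficiently large. Let $t$ be regular. Let $\cK$ consist of at most $\tau$ boxes with radii in $[\tau^{-A},\tau^A]$, and let each of $W_1,\dots,W_r$ be a window in some box of $\cK$. Then
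\[
\E\Big[\one_\cK(\Lambda_t)\prod_{i\le r}\cP_t(W_i)\Big]=\int_\cX\one_\cK(\Lambda)\,\E\prod_{i\le r}\cM(W_i)\,dm_\cX(\Lambda)+O(\tau^{-B}).
\]
\end{prop}

\begin{proof}
For $g\in G=\SL_d(\R)$ put
\[
\Phi(g)=\one_\cK(g\Z^d)\prod_i\#\{v\in g\Z^d\cap W_i:Nv_d\in\Primes\}.
\]
By \eqref{eq:count}, a $K$-spread lattice has $O(\vol K)$ points in $K$. So $\Phi$ and the integrand on the right are at most $\tau^{A_0}$, where $A_0$ depends only on $r,A,d$. We shall choose $A_1$ large in terms of $A_0$ and $B$, and then $A_2$ large in terms of $A_1$.

\emph{Step 1: a partition of unity.} Choose a measurable fundamental domain $\mathcal F$ for $G/\SL_d(\Z)$ consisting of reduced bases, so that $\|g\|$ is comparable to the last Euclidean minimum of $g\Z^d$ for $g\in\mathcal F$. Let $\psi(g)=\int\varphi(h)\one_{\mathcal F}(hg)\,dh$, where $\varphi$ is a smooth compactly supported probability density on $G$. Then
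\[
\sum_{\gamma\in\SL_d(\Z)}\psi(g\gamma)=1,\qquad|\psi(hg)-\psi(g)|\ll\|h-I\|.
\]
If $\psi(g)\ne0$ and $\|g\|\ge\tau^{A_1}/2$, then the dual of $g\Z^d$ has a nonzero vector of norm $O(\tau^{-A_1})$. By Lemma \ref{lem:cusp}(1), such lattices have probability $O(\tau^{-A_1})$, both for $\Lambda_t$ and for $m_\cX$.

\emph{Step 2: unfolding.} For linearly independent $c=(c_1,\dots,c_m)$ in $\R^d$ and $s\in\R^m$, define $g(c,s)\in G$ through the columns of its inverse:
\[
g(c,s)^{-1}=\Big(c_1,\dots,c_m,\ \frac{c^\times}{|c^\times|^2}+\sum_js_jc_j\Big).
\]
These are coordinates on $G$. Left multiplication of $g^{-1}$ acts linearly on $c$ with determinant one and translates $s$, so $dc\,ds$ is a Haar measure. By Cramer's rule, $(g(c,s)a)_d=\det(c,a)$.

If $\gamma^{-1}$ has columns $b_1,\dots,b_d$, then $(a_tu_\theta\gamma)^{-1}$ has columns
\[
b_1/\lambda_1,\ \dots,\ b_m/\lambda_m,\ N\Big(b_d-\sum_j\theta_jb_j\Big).
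\]
The cosets $\{u_p\gamma:p\in\Z^m\}$ correspond to the primitive tuples $b=(b_1,\dots,b_m)$. Summing over a coset extends the range of $\theta$ to $\R^m$, and $ds=N^d\,d\theta$. With $g_b=g((b_j/\lambda_j)_j,s)$ we obtain
\[
\E\Phi(a_tu_\theta)=N^{-d}\sum_{b\text{ primitive}}\int_{\R^m}\psi(g_b)\Phi(g_b)\,ds .
\]
Let $\E_b^c$ denote the average over integer tuples with $b_j\in\lambda_jc_j+[0,n_j)^d$, where $n_j=\lceil\tau^{-A_2}\lambda_j\rceil$. There are $\prod n_j^d$ such tuples, and each $b$ occurs for a set of $c$ of measure $N^{-d}\prod n_j^d$. Hence
\begin{equation}\label{eq:unfold}
\E\Phi(a_tu_\theta)=\iint\E_b^c\big[\one[b\text{ primitive}]\,\psi(g_b)\Phi(g_b)\big]\,dc\,ds .
\end{equation}

\emph{Step 3: freezing the lattice.} Write $g=g(c,s)$. If either $g$ or $g_b$ has norm at most $\tau^{A_1}$, then $|c|$, $|s|$ and $1/|c^\times|$ are $\tau^{O(A_1)}$. So $g_b=hg$ with $\|h-I\|\le\tau^{-A_2+O(A_1)}$. By Step 1 we may thus restrict \eqref{eq:unfold} to $\|g\|\le\tau^{A_1}$. This region has measure $\tau^{O(A_1)}$, so we may also replace $\psi(g_b)$ by $\psi(g)$.

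Discard the $g$ for which $g\Z^d$ has a point within $\tau^{-A_2/2}$ of the boundary of some $W_i$. Discard also those for which the dual lattice has a point this close to the boundary of one of the dual boxes that define $\one_\cK$. By Siegel's formula the cost is negligible. For the remaining $g$ we have $\one_\cK(g_b\Z^d)=\one_\cK(g\Z^d)$, and $g_ba\in W_i$ exactly when $ga\in W_i$. Since $N(g_ba)_d=\det(b,a)$,
\[
\Phi(g_b)=\one_\cK(g\Z^d)\sum_{\substack{a_1,\dots,a_r\in\Z^d\\ ga_i\in W_i}}\ \prod_i\one_\Primes(\det(b,a_i)).
\]

\emph{Step 4: averaging over $b$.} The last sum has at most $\tau^{A_0}$ terms. In each of them $|a_i|\lesssim1$ and $\det(b,a_i)=N(ga_i)_d(1+O(\tau^{-A_2/2}))$. Apply Theorem \ref{thm:det}, with suitably large parameters, to the distinct vectors among the $a_i$. It gives
\[
\E_b^c\big[\one[b\text{ primitive}]\,\Phi(g_b)\big]=\frac{\one_\cK(g\Z^d)}{\zeta(2)\cdots\zeta(d)}\,\E\prod_i\cM(W_i)+O(\tau^{-B}).
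\]
Now restore the discarded $g$. The measure $\psi\,dc\,ds$ projects to a constant multiple of $m_\cX$. So we obtain the proposition up to a constant factor that depends only on $d$. The case $r=0$, $\cK=\emptyset$ shows that this factor is $1$.
\end{proof}

\section{Properties of the Sieved Lattice}\label{sec:model}

Put $\beta=1/(32d)$. It is essential that the saving in the next lemma does not depend on $r$ or $C$.

\begin{lem}\label{lem:sieve}
Fix an even $r\ge2$ and $C\ge1$, and let $w=\tau^C$. If $\Lambda$ is $K$-spread and $W\subset K$ is convex, then
\[
\Big\|\sum_{v\in\Lambda\cap W}\nu(v)-\vol W\Big\|_r\ll\tau^{-\beta}\vol K .
\]
\end{lem}

\begin{proof}
Put $U=\vol K$ and $R=M^{1/4}$, so that $\tau^{-\beta}=R^{-1/4}$.

\emph{Small primes.} Let $n$ be squarefree with all prime factors at most $R$. Write $\ell\prec n$ if $\ell\le R$ and $\ell$ is smaller than every prime factor of $n$. Put $\nu^{(n)}=\prod_{\ell\prec n}\nu_\ell$. For a coset $\mathfrak c$ of $n\Lambda$ define
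\[
S(\mathfrak c)=\sum_{v\in\mathfrak c\cap W}\nu^{(n)}(v)-\frac{\vol W}{n^d},\qquad\delta(n)=\frac{n^d}U\max_{\mathfrak c}\|S(\mathfrak c)\|_r .
\]
By \eqref{eq:count}, $\delta(n)\ll\log R$ for $n\le R^2$.

Let $n\le R$. We have $\nu^{(n)}=1+\sum_{\ell\prec n}\nu^{(n\ell)}(\nu_\ell-1)$, and $\nu_\ell-1$ sums to zero over $\Lambda/\ell\Lambda$. With \eqref{eq:count} this gives
\[
S(\mathfrak c)=O\Big(\frac{U}{n^d}\cdot\frac nM\Big)+\sum_{\ell\prec n}d_\ell,\qquad d_\ell=\sum_{\mathfrak c'\in\Lambda/\ell\Lambda}(\nu_\ell(\mathfrak c')-1)\,S(\mathfrak c\cap\mathfrak c').
\]
The variables $S(\mathfrak c\cap\mathfrak c')$ depend only on the primes below $\ell$. Moreover
\[
\sum_{\mathfrak c'}|\nu_\ell(\mathfrak c')-1|=2\ell^{d-1},\qquad\sum_{\mathfrak c'}|\E\nu_\ell(\mathfrak c')-1|=2,
\]
because $\E\nu_\ell$ equals $0$ on the zero coset and $(1-\ell^{-d})^{-1}$ on the others. So $\|d_\ell\|_r\le2Un^{-d}\delta(n\ell)/\ell$. The conditional mean of $d_\ell$, given the smaller primes, has norm at most $2Un^{-d}\delta(n\ell)/\ell^2$. Apply Cauchy--Schwarz to the sum of the conditional means and Burkholder's inequality to the rest. For a constant $C_1$ we get
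\[
\delta(n)^2\le C_1\frac{n^2}{M^2}+C_1\sum_{\ell\prec n}\frac{\delta(n\ell)^2}{\ell^2}\qquad(n\le R).
\]
Iterate from $n=1$, stopping as soon as the modulus exceeds $R$. Each modulus occurs at most once. Writing $\omega(n)$ for the number of prime factors of $n$, we find
\[
\delta(1)^2\ll M^{-2}\sum_{n\le R}C_1^{\omega(n)}+(\log R)^2\sum_{n>R}\frac{C_1^{\omega(n)}}{n^2}\ll R^{-1/2}.
\]
This is the required bound with $\nu^{(1)}$ in place of $\nu$.

\emph{Large primes.} In the rest of the proof $R<\ell\le w$. The minima of $\Lambda$ for $K$ are $O(1/M)$ and have product $\asymp1/U$. So $K$ contains $O(U(\ell^{-d}+1/(\ell M)))$ nonzero points of $\ell\Lambda$. Let $W'$ be the set of points of $\Lambda\cap W$ that lie in no $\ell\Lambda$. Since $\nu^{(1)}(0)=0$, restricting to $W'$ changes the sums of $\nu$ and $\nu^{(1)}$ by $O(U\log w/R)$. At the same cost we may replace each $\nu_\ell$ by $\widetilde\nu_\ell=(1-\ell^{-d})\nu_\ell$, which has mean $1$ on $W'$.

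The sums $\sum_{v\in W'}\nu^{(1)}(v)\prod_{R<\ell'\le\ell}\widetilde\nu_{\ell'}(v)$ now form a martingale in $\ell$. Its increments are $O((n_\ell+U/\ell)\log w)$, where $n_\ell=\#\{v\in W':\chi_\ell(v)=0\}$. The $n_\ell$ are independent, of size $O(U)$ and of mean $O(U/\ell)$. Expanding the power gives $\|\sum n_\ell\|_{r/2}\ll U\log\log w$.

We also always have $n_\ell\ll U/R$. Indeed, some basis vector $v_0\in O(1/M)K$ has $\chi_\ell(v_0)\ne0$. The translates of $K\cap\ker\chi_\ell$ by $jv_0$, for $0\le j\le R$, are disjoint subsets of $\Lambda\cap O(1)K$, which has $O(U)$ points.

By Burkholder's inequality, the total change of the martingale has $L^r$ norm
\[
\ll\log w\,\Big(\frac UR\cdot U\log\log w\Big)^{1/2}\ll UR^{-1/4}.\qedhere
\]
\end{proof}

Write $|W|=\vol(W)/\tau$, and let $\Pi_\tau$ be the Poisson process of intensity $1/\tau$ on $\R^d$.

\begin{prop}\label{prop:moments}
Let $t$ be regular.
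\begin{enumerate}
\item In the setting of Proposition \ref{prop:corr}, suppose that $\#\cK\le\tau^{1/4}$ and $1\le|K|\le V$ for all $K\in\cK$. Then
\[
\E\Big[\one_\cK(\Lambda_t)\prod_{i\le r}\cP_t(W_i)\Big]=\E\prod_{i\le r}\Pi_\tau(W_i)+O(\tau^{-\beta}V^r).
\]
\item For $1\le V\le\tau^{k+2}$ we have $\E Y_V(X_t)\ll V^{-1}+\tau^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be a window in $K$, let $\Lambda$ be $K$-spread, and let $\mathfrak m(W)$ be the mean of $\cM(W)$ given $\nu$. On $W$ we have $\log(Nv_d)=\tau+O(\log\tau)$. So Lemma \ref{lem:sieve} gives, for every fixed $s$,
\begin{equation}\label{eq:mean}
\big\|\mathfrak m(W)-|W|\big\|_s\ll\tau^{-\beta}|K| .
\end{equation}

(1) Expand $\prod_i\cM(W_i)$ and group equal points. Given $\nu$, its mean is
\[
\sum_{\varpi}\prod_{I\in\varpi}\mathfrak m\Big(\bigcap_{i\in I}W_i\Big)+O\Big(\frac{\log\tau}\tau\Big(1+\sum_i\mathfrak m(W_i)\Big)^r\Big),
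\]
where $\varpi$ runs over the partitions of $\{1,\dots,r\}$. The error term comes from dropping the condition that different parts use different points. The Poisson moment is the same sum with $|\cdot|$ in place of $\mathfrak m$. Now use \eqref{eq:mean}, H\"older's inequality and Proposition \ref{prop:corr}. By Lemma \ref{lem:cusp}(1), $\int\one_\cK\,dm_\cX=1-O(\tau^{-1/4})$.

(2) Put $W^+=D\times(\tau V,2\tau V]$ and $W^-=D^-\times(\tau V/2,\tau V]$. These are windows in $K_V$, and $|W^\pm|\asymp|K_V|\asymp V$. For every $n\ge1$,
\[
Y_V(X_t)\le\cP_t(W^+)\Big(\frac{\cP_t(W^-)}{|W^-|}-1\Big)^{2n}.
\]
Given $\nu$, the count $\cM(W^\pm)$ is a sum of independent Bernoulli variables. Its conditional central moment of order $2s$ is therefore $O(1+\mathfrak m(W^\pm)^s)$. With \eqref{eq:mean} we get, for $K_V$-spread $\Lambda$,
\[
\|\cM(W^+)\|_2\ll V,\qquad\Big\|\frac{\cM(W^-)}{|W^-|}-1\Big\|_{4n}\ll V^{-1/2}+\tau^{-\beta}.
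\]
Fix $n\ge(k+2)/\beta$, and apply Proposition \ref{prop:corr} with $B=k+2$ to each monomial. The $K_V$-spread lattices contribute
\[
\ll V(V^{-n}+\tau^{-2n\beta})+\tau^{-k-2}\ll V^{-1}.
\]
The others contribute $O(\tau^{-1/2})$ by Lemma \ref{lem:cusp}(2).
\end{proof}

\section{Poisson Genericity}\label{sec:generic}

Proposition \ref{prop:moments} describes only scales within $O(\log\tau)$ of one another. This range suffices for almost sure statements, because the exceptional probabilities need only be summed along a geometric sequence of values of $\tau$.

Fix $\e\in(0,1]$. For large $n$ put $T=T_n=(1+\e)^n$ and $L=\lfloor\log T\rfloor\asymp n$. The shell
\[
\cS_n=\{t\in\cT:T_n<|t|\le T_{n+1}\}
\]
has $\asymp T^k$ elements. A \emph{segment} is a subset $\{t+j\mathbf e_1:0\le j<L\}$ of $\cS_n$ with $L\mid t_1$ and all $t_i\ge\sqrt{T_{n+1}}$. The segments are disjoint and consist of regular parameters. They cover all but $O(T^{k-1/2})$ elements of $\cS_n$.

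For the segment starting at $t$ put
\[
\Omega=[-L^3,L^3]^m,\qquad K=\Omega\times[-2\tau L^3,2\tau L^3],\qquad\cK=\{a_{-j\mathbf e_1}K:0\le j<L\}.
\]
The radii of these boxes lie in $[\tau^{-3},\tau^3]$. Call the segment \emph{good} for $\theta$ if $\one_\cK(\Lambda_t)=1$ and no $X_{t+j\mathbf e_1}$, $0\le j<L$, meets $\Omega\times(0,\tau^{-2})$. By Lemmas \ref{lem:second} and \ref{lem:cusp}(1),
\begin{equation}\label{eq:bad}
\Prob(\text{the segment is not good})\ll T^{-1/3}.
\end{equation}
Let $\cG_n=\cG_n(\theta)$ be the union of the good segments.

We repeatedly use the fact that nonnegative random variables with summable means tend to zero almost surely. For instance, \eqref{eq:bad} shows that $\#\cG_n/\#\cS_n\to1$ almost surely.

Call a sequence $(F_n)$ of functions of a configuration $X$ \emph{admissible} if the following hold for large $n$. The function $F_n$ is a polynomial of bounded degree in counts $X(W)$ of convex sets $W\subset\Omega\times(0,L^3]$. The absolute values of its coefficients sum to $L^{O(1)}$. Finally, $\|F_n(\Pi)\|_4\ll1$.

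\begin{lem}\label{lem:segments}
If $(F_n)$ is admissible, then for almost every $\theta$,
\[
\frac1{\#\cG_n}\sum_{t\in\cG_n}F_n(X_t)-\E F_n(\Pi)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Put $\overline F=\E F_n(\Pi)$. We claim that for every segment,
\begin{equation}\label{eq:fourth}
\E\Big[\one[\text{good}]\Big(\frac1L\sum_{j<L}F_n(X_{t+j\mathbf e_1})-\overline F\Big)^4\Big]\ll\frac{(\log L)^2}{L^2}.
\end{equation}
The right side is summable in $n$. So the lemma follows on averaging over the segments and applying H\"older's inequality.

On a good segment $X_{t+j\mathbf e_1}(W)=\cP_t(W^j)$, where
\[
W^j=a_{-j\mathbf e_1}\{(x,(\tau+j)y):(x,y)\in W,\ y\ge\tau^{-2}\}
\]
is a window in $a_{-j\mathbf e_1}K$. Make this substitution and then bound $\one[\text{good}]$ by $\one_\cK$. By Proposition \ref{prop:moments}(1) we may replace $\cP_t$ by $\Pi_\tau$ and drop $\one_\cK$, with an error $\tau^{-\beta}L^{O(1)}$.

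The $j$-th summand is now $F_n$ evaluated at a Poisson process of intensity $1+j/\tau$, restricted to $y\ge\tau^{-2}$. Let $H_j$ be the value obtained after also deleting the points of this process with $\|x_1\|^{m_1}<L^{-C_2}$, for a large constant $C_2$. On $\Omega\times(0,L^3]$, the processes before and after the deletion agree with each other, and with a suitably coupled copy of $\Pi$, outside an event of probability $L^{-C_2+O(1)}$. The values of $F_n$ at all three have $L^8$ norm $L^{O(1)}$. So, if $C_2$ is large, the deletion changes the summand by $O(1/L)$ in $L^4$, and
\[
\E H_j=\overline F+O(1/L),\qquad\|H_j\|_4\ll1 .
\]
The variable $H_j$ depends only on the points $(x,y)$ of $\Pi_\tau$ with $L^{-C_2}\le e^j\|x_1\|^{m_1}\le L^{O(1)}$. Hence the sequence $(H_j)$ has range of dependence $O(\log L)$. It follows that $\E(\sum_j(H_j-\E H_j))^4\ll L^2(\log L)^2$, which proves \eqref{eq:fourth}.
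\end{proof}

The numbers $Z_t$ are unbounded and are not determined by a bounded part of $X_t$. The next proposition deals with both difficulties.

\begin{prop}\label{prop:UI}
For almost every $\theta$ the following hold.
\begin{enumerate}
\item For all but finitely many $t\in\cT$, every approximation counted by $Z_t$ satisfies $\log q=|t|+O(\log|t|)$.
\item $\displaystyle\lim_{R\to\infty}\limsup_{T\to\infty}\frac1{T^k}\sum_{t\in\cT,\ |t|\le T}\max(Z_t-R,0)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:second}, outside an event of probability $O(\tau^{-k-2})$ the set $X_t$ misses $D\times(0,\tau^{-k-3}]$ and meets $D^-\times(0,\tau^{k+2}]$. These probabilities are summable over $\cT$. This proves (1). It also shows that almost surely, for all but finitely many $t$,
\begin{equation}\label{eq:Zbound}
Z_t\le X_t(D\times(0,1])+\sum_{1\le V\le\tau^{k+2}}Y_V(X_t).
\end{equation}
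Here and below $V$ runs over powers of $2$.

Take $\e=1$. Every $Z_t$ is finite, so it suffices to prove (2) for the sums over $\cS_n$ divided by $T^k$. We first dispose of three parts of the right side of \eqref{eq:Zbound}, by bounding the means of their normalised sums.
\begin{itemize}
\item The parameters in no segment contribute $O(T^{-1/2}\log T)$, by Lemma \ref{lem:second}.
\item On the segments, the terms with $V>L^2$ contribute $O(L^{-2}+T^{-1/2}\log T)$, by Proposition \ref{prop:moments}(2).
\item The remaining terms add up to at most $X_t(D\times(0,2L^2])$. On the segments that are not good they contribute $O(L^2T^{-1/6})$, by Cauchy--Schwarz, Lemma \ref{lem:second} and \eqref{eq:bad}.
\end{itemize}
All three bounds are summable in $n$, so these parts tend to zero almost surely.

Fix a power of two $V_0$. On $\cG_n$ the remaining terms are at most $X_t(D\times(0,V_0])+G_n(X_t)$, where
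\[
G_n(X)=\sum_{V_0\le V\le L^2}X(D\times(V,2V])\Big(\frac{X(D^-\times(V/2,V])}{e^{-k}V/2}-1\Big)^4 .
\]
For $X=\Pi$ the two factors in each term are independent, with $L^4$ norms $O(V)$ and $O(V^{-2})$. So $\|G_n(\Pi)\|_4\ll1/V_0$. Thus both $G_n$ and $X(D\times(0,V_0])^2$ are admissible.

For $a,b\ge0$ we have $\max(a+b-R,0)\le a^2/R+b$. By Lemma \ref{lem:segments}, the upper limit in (2) is therefore $O(V_0^2/R+1/V_0)$. Let $R\to\infty$ and then $V_0\to\infty$.
\end{proof}

\section{Final Proofs}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Apply Lemma \ref{lem:segments}, for $\e=1,\frac12,\frac13,\dots$, to all products of counts of bounded half-open rectangles with rational vertices. There are countably many of these. So, for almost every $\theta$ and for $t$ uniform in $\cG_n$, all joint moments of these counts converge to those of $\Pi$.

The Poisson counts have exponential moments, so their joint laws are determined by their moments. Hence the joint laws converge. This implies that $X_t$ converges in law to $\Pi$ for the vague topology \cite[Chapter 4]{Ka}.

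Since $\#\cG_n/\#\cS_n\to1$, the same holds for $t$ uniform in $\cS_n\cap\N^k$. Summing over shells gives the theorem along $T=T_n$. Passing from $T_n$ to any $T\in[T_n,T_{n+1}]$ changes the normalised sum by $O(\e\sup|F|)+o(1)$. Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi(X,z)$ be a bounded measurable function of a configuration and one of its points. Let $Z^\varphi(X)$ be the sum of $\varphi(X,z)$ over the minimal points $z=(x,y)$ of $X$ with $x\in\cR$. Suppose that $Z^\varphi$ is continuous at almost every realisation of $\Pi$. Then Theorem \ref{thm:poisson} applies to the truncations of $Z^\varphi$. Since $|Z^\varphi(X_t)|\le Z_t\sup|\varphi|$, Proposition \ref{prop:UI}(2) allows us to remove the truncation. It also shows that any $o(T^k)$ parameters with $|t|\le2T$ contribute $o(T^k)$. Hence, for $\theta$ in a set of full measure that does not depend on $\varphi$,
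\begin{equation}\label{eq:final}
\lim_{T\to\infty}\frac1{T^k}\sum_{t\in\cT,\ 1\le|t|\le T}Z^\varphi(X_t)=\frac{\E Z^\varphi(\Pi)}{k!}.
\end{equation}

Put $P(x)=\prod_i\|x_i\|^{m_i}$ and take
\[
\varphi(X,(x,y))=f\big((x_i/\|x_i\|)_i,\ yP(x)\big).
\]
Almost surely $\Pi$ has a point above the interior of $D^-$. That point confines the minimal points above $\cR$, and all their competitors, to a compact set, and it does the same for nearby configurations. Almost surely, too, no point lies above the boundary of $\cR$, and no two points share a value of $y$ or of some $\|x_i\|$. So $Z^\varphi$ is almost surely continuous.

The competitors of $(x,y)$ fill a region of volume $yP(x)$. Use the Mecke formula and the coordinates $r_i=\|x_i\|^{m_i}$, in which Lebesgue measure is $dr\,d\mu_\Sph$. Substituting $u=yr_1\cdots r_k$, we get
\begin{align*}
\E Z^\varphi(\Pi)&=\int_\cR\int_0^\infty f\big((x_i/\|x_i\|)_i,\ yP(x)\big)e^{-yP(x)}\,dy\,dx\\
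&=\int_{(1/e,1]^k}\frac{dr}{r_1\cdots r_k}\ \int_\Sph\int_0^\infty f(\omega,u)e^{-u}\,du\,d\mu_\Sph(\omega).
\end{align*}
The first integral in the last line equals $1$.

It remains to compare \eqref{eq:final} with the sum in the theorem. Only finitely many approximations have $|t|<1$. By Proposition \ref{prop:UI}(1), the conditions $q\le e^T$ and $|t|\le T$ differ only on $O(T^{k-1}\log T)$ cells, and these contribute $o(T^k)$. Moreover $\Err(\theta,p,q)=yP(x)\,|t|/\log q$, and $|t|/\log q\to1$. This proves the theorem for $f=1$ and for continuous $f$ of compact support. Together these cases imply it for all bounded continuous $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
For a minimal point $z_0=(x_0,y_0)$ of $X$, let $z_{j+1}=(x_{j+1},y_{j+1})$ be the lowest point of $X$ with $\|x_{j+1}\|<\|x_j\|$. For $X=X_t(\theta)$ with $t$ large, these points correspond to the successive best prime approximations. Let $\varphi(X,z_0)$ be a bounded continuous function of
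\[
\Big(y_0\|x_0\|^m,\ \big(y_j/y_{j+1},\ \|x_{j+1}\|^m/\|x_j\|^m\big)_{0\le j<s}\Big),
\]
and let it be zero where this is undefined. For almost every realisation of $\Pi$, the points $z_0,\dots,z_s$ are determined within a compact set and without ties. So $Z^\varphi$ is almost surely continuous, and \eqref{eq:final} applies.

We evaluate $\E Z^\varphi(\Pi)$ by the Mecke formula as before. The variable $\xi_0=y_0\|x_0\|^m$ receives the weight $e^{-\xi_0}d\xi_0$, and the process above height $y_0$ is an unconditioned Poisson process. By the strong Markov property,
\[
y_{j+1}=y_j+E_j\|x_j\|^{-m},\qquad\|x_{j+1}\|^m=U_j\|x_j\|^m,
\]
with $E_j$ and $U_j$ as in Section \ref{sec:refine}. Thus $y_j\|x_j\|^m=\xi_j$ and $y_j/y_{j+1}=\xi_j/\eta_j$.

The ratios are unaffected by the rescaling that defines $X_t$. The error term and the cut-off are handled as in the previous proof. Dividing by the number of approximations with $q_n\le e^T$, which is asymptotic to $T$, gives the theorem.
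\end{proof}

\end{document}
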